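\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\De}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}

\begin{document}

\title{Free integral modules for the $SO(3)$ TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{targeted cobordism, quantum invariant, Kauffman bracket, cyclotomic}
\subjclass{57M}

\begin{abstract}
We give a short proof of a theorem of Gilmer: on targeted cobordisms, the $SO(3)$ TQFT at an odd prime $p$ is the localization of a functor to free finitely generated modules over a ring of cyclotomic integers. All odd primes are treated together, without class groups or the even cobordism category. The integrality of quantum invariants that we need is proved along the way, by an induction on crossings.
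\end{abstract}

\maketitle

\section{Introduction}

A TQFT $(V,Z)$ in dimension $2+1$ attaches a module $V(\Si)$ to each closed oriented surface and a linear map $Z(N)$ to each cobordism, compatibly with gluing. A 3-manifold $N$ bounded by $\Si$ determines a vector $[N]\in V(\Si)$, called its vacuum state. A closed 3-manifold determines a scalar, its quantum invariant. We consider the $SO(3)$ theory $(V_p,Z_p)$ of Blanchet, Habegger, Masbaum and Vogel \cite{BHMV2} at an odd prime $p$. It is defined over $K_p=\De_p[\frac1p]$, where
\[
\De_p=\begin{cases}
\BZ[\zeta_{2p}] & \text{if } p\equiv -1 \pmod 4,\\
\BZ[\zeta_{4p}] & \text{if } p\equiv 1 \pmod 4.
\end{cases}
\]

Murakami \cite{Mu} and Masbaum and Roberts \cite{MR} showed that the rescaled quantum invariants of closed connected 3-manifolds lie in $\De_p$. Gilmer \cite{G} extended this integrality to the functor itself. Call a cobordism \emph{targeted} if each of its components meets the target surface, and let $S_p(\Si)$ be the $\De_p$-span of the vacuum states of all targeted cobordisms from $\emptyset$ to $\Si$. Gilmer proved that $S_p(\Si)$ is free and that it becomes $V_p(\Si)$ when $p$ is inverted.

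His proof starts from \cite{MR}. It embeds $S_p(\Si)$ in $\De_p^n$ by pairing with finitely many vacuum states, which gives projectivity, and then obtains freeness from a comparison of class groups. When $p\equiv1\pmod 4$ one must first descend to $\BZ[\zeta_{2p}]$. For this he constructs a subcategory of even cobordisms and two further functors \cite[\S\S7--9]{G}. Chen \cite{C} follows this route for other Lie algebras. Gilmer and Masbaum \cite{GM}, building on work with van Wamelen \cite{GMW}, gave a second and longer proof of freeness, which yields explicit bases.

We keep Gilmer's embedding, but we pair with vacuum states that all have \emph{the same underlying 3-manifold} and differ only in the colored graphs they contain. The coordinates of a vacuum state are then computed from a single surgery presentation. So they all lie in $\BZ[\zeta_{2p}]$ once one common unit is factored out. A unit does not change the $\De_p$-span, and we may discard it. This observation replaces the even cobordism category. The vectors that remain can be put in triangular form, which gives finite generation, freeness and the statement about localization in one step.

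The triangular form is described in \S2, and \S3 recalls what we use about $(V_p,Z_p)$. In \S4 we study closed manifolds, and in \S5 we prove the following theorem. A standard point about surfaces carrying odd colors is checked in \S6. Let $\cC_p'$ be the category of targeted cobordisms, with colored points and colored graphs allowed.

\begin{thm}[Gilmer]\label{main}
Let $p$ be an odd prime. Then $(S_p,Z_p)$ is a functor from $\cC'_p$ to the category of free finitely generated $\De_p$-modules. The inclusions $S_p(\Si)\subset V_p(\Si)$ induce a natural isomorphism $S_p(\Si)\otimes_{\De_p}K_p\cong V_p(\Si)$.
\end{thm}

Restricting to undecorated surfaces and cobordisms gives \cite[Theorem 1.1]{G}. Unlike \cite{GM}, we do not describe a basis explicitly.

We assume no integrality theorem, but the two lemmas of \S4 are known in substance. The skein element $v$ used there, the expansion of the surgery element in powers of $v$, and the divisibility in Lemma \ref{div} all appear in \cite{GMW}. There the divisibility \cite[Theorem 11.1]{GMW} is deduced from the integral theory, so we must prove it directly. We do so by the usual method of changing crossings. Tsuji \cite[\S5]{Ts} proves a closely related statement for skein modules of surfaces. See also March\'e \cite{Ma} for a skein-theoretic account of the integrality of the mapping class group representations.

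All manifolds are compact and oriented, and $\zeta_k$ denotes a primitive $k$th root of unity.

\section{A criterion for freeness}

{\em In this section $\De$ is an integral domain, $\cO$ is a subring, $h\neq0$ generates a maximal ideal of $\cO$, and $K=\De[\frac1h]$.}

An ideal $I$ of $\cO$ that contains some $h^k$ is generated by a power of $h$. Indeed, if $I\not\subset h\cO$, then $1\equiv hx \pmod I$ for some $x$, and raising this to the $k$th power gives $1\in I$. If $I\subset h\cO$, then $k\geq1$, and we apply induction on $k$ to $h^{-1}I$.

\begin{lemma}\label{free}
Let $S$ be a $\De$-submodule of $K^n$ that is generated by vectors in $\cO^n$ and spans $K^n$ over $K$. Then $S$ has a $\De$-basis that is also a $K$-basis of $K^n$.
\end{lemma}

\begin{proof}
Let $\Lambda=S\cap\cO^n$. Since $S$ spans $K^n$, clearing denominators gives $h^k\cO^n\subset\Lambda$ for some $k$. For $1\le j\le n$, consider the vectors of $\Lambda$ whose first $j-1$ coordinates vanish. Their $j$th coordinates form an ideal of $\cO$ containing $h^k$. Choose one of these vectors, $b_j$, whose $j$th coordinate is a power of $h$ generating this ideal.

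Any vector of $\Lambda$ can be reduced to zero by subtracting $\cO$-multiples of $b_1,\dots,b_n$ in turn. Hence the $b_j$ generate $S$ over $\De$. They form a triangular matrix whose diagonal entries are units of $K$, so they are a $K$-basis of $K^n$. In particular they are independent over $\De$.
\end{proof}

\section{The Blanchet-Habegger-Masbaum-Vogel TQFTs}

{\em From now on $p=2d+1$ is an odd prime.}

Let $A=\zeta_{2p}$, and put
\[
q=A^2,\qquad \cO=\BZ[A]\subset\De_p,\qquad h=1+A .
\]
Since $-A$ is a primitive $p$th root of unity, the following facts are standard. The quotient $\cO/h\cO$ is the field with $p$ elements. In $\cO$, the element $1-q^j$ is a unit times $h$ whenever $p\nmid j$, and $p$ is a unit times $h^{2d}$. Thus $K_p=\De_p[\frac1h]$, and the quantum integers $(q^j-q^{-j})/(q-q^{-1})$ are units of $\cO$ for $0<j<p$.

We use the cobordism category $\cC_p$ of \cite[\S3]{G}. A surface carries a Lagrangian subspace of its rational first homology, and banded points colored by integers from $0$ to $p-2$. A cobordism carries an integer weight and an admissibly colored banded trivalent graph. We write $(N,G)$ for the weighted manifold $N$ with the graph $G$. We do not need the formula for the weight of a gluing, only the fact that it does not involve the graphs.

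The Kauffman bracket at $A$ is written $\langle\ \rangle$, with $\langle\emptyset\rangle=1$. A link component may be colored by a polynomial in $z$, where $z^i$ stands for $i$ parallel copies. We write $L(f)$ for $L$ with every component colored $f$. Put
\[
e_0=1,\qquad e_1=z,\qquad e_{i+1}=ze_i-e_{i-1},\qquad
\Omega=\sum_{i=0}^{d-1}\langle e_i\rangle e_i ,
\]
where $\langle e_i\rangle=e_i(-q-q^{-1})$. A colored graph is evaluated by inserting Jones--Wenzl idempotents. Their denominators are quantum integers that are units of $\cO$. So a closed colored graph expands as an $\cO$-linear combination of banded links.

We use three properties of $(V_p,Z_p)$ from \cite{BHMV2}. For the version with weights, see \cite[\S4]{G} and \cite[\S\S2--3]{GM}.

\begin{enumerate}
\item[(V1)] \emph{Duality.} We have $V_p(\emptyset)=K_p$. There is a perfect bilinear pairing $(\ ,\ )\colon V_p(\Si)\times V_p(-\Si)\to K_p$. Its value on two vacuum states is the quantum invariant $\langle\ \rangle_p$ of their union along $\Si$.

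\item[(V2)] \emph{Surgery.} A closed connected weighted 3-manifold $M$ is given by surgery on some framed link $L\subset S^3$ whose linking matrix has signature equal to the weight. If $L$ has $m$ components and the graph $G$ is isotoped into its exterior, then
\[
\cD\,\langle M,G\rangle_p=\cD^{-m}\,\langle L(\Omega)\cup G\rangle .
\]
Here $\cD\in K_p$ is a fixed square root of $-p/(q-q^{-1})^2$.

\item[(V3)] \emph{Graph bases.} Each nonempty $\Si$ bounds a connected weighted 3-manifold $H$ such that $V_p(\Si)$ has a finite, possibly empty, basis of the form $[H,G_1],\dots,[H,G_n]$.
\end{enumerate}

For connected $\Si$, (V3) is \cite[4.11, 4.14]{BHMV2}. Here $H$ is a handlebody, and the $G_i$ are colorings of any chosen uni-trivalent spine. If the colors on each component of $\Si$ have even sum, for instance if there are no colored points, the tensor product axiom gives a basis in a disjoint union of handlebodies. Passing to their connected sum multiplies all the basis vectors by a unit of $K_p$, and gives (V3). The remaining disconnected surfaces are dealt with in \S6.

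\section{Invariants of closed manifolds}

Following \cite{GMW}, let $v=(z+2)/h$. Note that $z=hv-2$ lies in $\cO[v]$.

\begin{lemma}\label{div}
If each component of a banded link in $S^3$ is colored by an element of $\cO[v]$, then its bracket lies in $\cO$.
\end{lemma}

\begin{proof}
By linearity and cabling, it suffices to show that $\langle D(v)\rangle\in\cO$ for every link diagram $D$ with the blackboard framing. We induct on the number of crossings. Since $z=hv-2$, the inductive hypothesis also covers diagrams with fewer crossings in which some components are colored $z$ instead of $v$.

We first show that changing a crossing does not change $\langle D(v)\rangle$ modulo $\cO$. Let $D_+$ and $D_-$ differ at one crossing, with smoothings $D_0$ and $D_\infty$. Let $k\in\{1,2\}$ be the number of components through this crossing, and expand $v=(z+2)/h$ on these components. A term in which one of them is erased is the same for $D_+$ and $D_-$. The Kauffman relation applied to the remaining term gives
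\begin{equation}\label{change}
\langle D_+(v)\rangle-\langle D_-(v)\rangle
=\frac{A-A^{-1}}{h^k}\,\bigl(\langle D_0'\rangle-\langle D_\infty'\rangle\bigr).
\end{equation}
The prime means that the components produced by the smoothing are colored $z$ and the others are colored $v$.

Now $h$ divides $A-A^{-1}$. So if $k=1$, then \eqref{change} lies in $\cO$ by induction. If $k=2$, each smoothing produces a single component. Substitute $z=hv-2$ on it. The two terms in which it is erased cancel, leaving
\[
\langle D_0'\rangle-\langle D_\infty'\rangle
=h\,\bigl(\langle D_0(v)\rangle-\langle D_\infty(v)\rangle\bigr).
\]
Again \eqref{change} lies in $\cO$ by induction.

We may therefore assume that $D$ represents a framed unlink; this also covers diagrams without crossings. A component with framing $f$ contributes the factor
\[
\bigl((-A^3)^f(-A^2-A^{-2})+2\bigr)/h ,
\]
which lies in $\cO$ because $A\equiv-1\pmod h$.
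\end{proof}

\begin{lemma}\label{omega}
We have $\Omega\in h^{d-1}\cO[v]$.
\end{lemma}

\begin{proof}
Let $\la_j=-q^j-q^{-j}$ for $1\le j\le d$. These numbers are distinct, and the recursion for $e_i$ gives
\[
e_i(\la_j)=(-1)^i\,\frac{q^{j(i+1)}-q^{-j(i+1)}}{q^j-q^{-j}} .
\]
As $q^{2d+1}=1$, we get $e_d(\la_j)=e_{d-1}(\la_j)$. Hence the monic polynomial $e_d-e_{d-1}$ equals $\prod_{j=1}^d(z-\la_j)$. The recursion also makes the following sum telescope (this is the Christoffel--Darboux formula):
\begin{align*}
(z-\la_1)\,\Omega=\sum_{i=0}^{d-1}(z-\la_1)\,e_i(\la_1)\,e_i
&=e_{d-1}(\la_1)\,e_d-e_d(\la_1)\,e_{d-1}\\
&=\langle e_{d-1}\rangle\,(e_d-e_{d-1}).
\end{align*}
Thus $\Omega=\langle e_{d-1}\rangle\prod_{j=2}^d(z-\la_j)$. Since $\la_j\equiv-2\pmod h$, each of the $d-1$ factors $z-\la_j=hv-(\la_j+2)$ lies in $h\cO[v]$.
\end{proof}

The next proposition contains the integrality theorem of \cite{Mu,MR} for $(V_p,Z_p)$. What matters below is that its unit does not depend on the graph.

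\begin{prop}\label{closed}
For each closed connected weighted 3-manifold $M$ there is a unit $u$ of $\De_p$ such that
\[
\cD\,\langle M,G\rangle_p\in u\,\cO\qquad\text{for every colored graph } G \text{ in } M .
\]
\end{prop}

\begin{proof}
Let $\epsilon=h^{d-1}/\cD$. By the formula for $\cD^2$, the element $\epsilon^2$ is a unit of $\cO$. As $\De_p$ is integrally closed, $\epsilon$ is a unit of $\De_p$. Fix $L$ as in (V2), and put $u=\epsilon^m$. Then
\[
\cD\,\langle M,G\rangle_p=u\,\bigl\langle L(h^{1-d}\,\Omega)\cup G\bigr\rangle .
\]
Expand $G$ as an $\cO$-linear combination of links colored $z$. The bracket on the right lies in $\cO$ by Lemmas \ref{omega} and \ref{div}.
\end{proof}

\section{The functors $(S_p,Z_p)$}

\begin{proof}[Proof of Theorem \ref{main}]
We have $S_p(\emptyset)=\De_p$, so let $\Si$ be nonempty. Apply (V3) to $-\Si$ to get a basis $[H,G_1],\dots,[H,G_n]$ of $V_p(-\Si)$, with $H$ connected. By (V1), the map
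\[
\psi\colon V_p(\Si)\to K_p^{\,n},\qquad
\psi(x)=\bigl(\cD\,(x,[H,G_i])\bigr)_{1\le i\le n},
\]
is an isomorphism.

Let $(N,J)\colon\emptyset\to\Si$ be targeted. Every component of $N$ meets $H$, so the closed weighted manifold $M=N\cup_\Si H$ is connected. The $i$th coordinate of $\psi([N,J])$ is $\cD\,\langle M,J\cup G_i\rangle_p$, and $M$ does not depend on $i$. By Proposition \ref{closed},
\[
\psi([N,J])\in u\,\cO^n\qquad\text{for some unit } u \text{ of } \De_p .
\]
Multiplying a generator by a unit does not change the module generated. So the $\De_p$-module $\psi(S_p(\Si))$ is generated by vectors in $\cO^n$. It spans $K_p^{\,n}$, because the basis of $V_p(\Si)$ given by (V3) consists of targeted vacuum states.

By Lemma \ref{free}, $S_p(\Si)$ has a finite $\De_p$-basis that is also a $K_p$-basis of $V_p(\Si)$. Thus $S_p(\Si)$ is free, and the map
\begin{equation}\label{iso}
S_p(\Si)\otimes_{\De_p}K_p\to V_p(\Si),\qquad x\otimes c\mapsto cx,
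\end{equation}
is an isomorphism.

A composition of targeted cobordisms is targeted. So a targeted cobordism $N\colon\Si\to\Si'$ sends the generators of $S_p(\Si)$ to generators of $S_p(\Si')$, and $(S_p,Z_p)$ is a functor. Its maps are restrictions of those of $(V_p,Z_p)$, so \eqref{iso} is natural.
\end{proof}

\section{Components with odd color sum}

The tensor product axiom can fail when the colors on a component have odd sum. For completeness we deduce (V3) for an arbitrary nonempty $\Si$ from the connected case. This section concerns only $V_p$, and it is not needed for surfaces without colored points. It uses three more facts from \cite[\S1]{BHMV2}:
\begin{itemize}
\item the graphs in any one connected 3-manifold bounded by $\Si$ span $V_p(\Si)$;
\item gluing to the mirror image defines a nondegenerate Hermitian form on $V_p(\Si)$;
\item surgery on a framed curve has the same effect, up to a unit of $K_p$, as coloring it by $\Omega$.
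\end{itemize}

Let $H'$ be a boundary connected sum of handlebodies bounded by the components of $\Si$, formed along disks $\Delta_j$, and let $\Si'=\partial H'$. Choose a spine of $H'$ that meets each $\Delta_j$ transversally in at most one point. Let $\{g_i\}$ be the corresponding graph basis of $V_p(\Si')$. Attaching 2-handles along the circles $\partial\Delta_j$ gives a cobordism $T\colon\Si'\to\Si$. Put $H=T\circ H'$. Then $H$ is connected, and each $Z_p(T)g_i$ has the form $[H,G_i]$.

The map $Z_p(T)$ is onto, since any graph in $H$ can be isotoped off the 2-handles. Its adjoint is $Z_p(T^*)$, where $T^*\colon\Si\to\Si'$ is the mirror image of $T$. By nondegeneracy $Z_p(T^*)$ is injective, so $Z_p(T)$ and $Z_p(T^*\circ T)$ have the same kernel.

Now $T^*\circ T$ is obtained from $\Si'\times I$ by surgery on the circles $\partial\Delta_j\times\{\frac12\}$, with the surface framing. Up to a unit, it therefore acts on $g_i$ by adding these circles, colored $\Omega$. Each circle encircles at most one edge of the spine, and so multiplies $g_i$ by a scalar. Hence $Z_p(T^*\circ T)$ is diagonal, and the kernel of $Z_p(T)$ is spanned by a subset of the $g_i$. The images of the other $g_i$ form the required basis of $V_p(\Si)$.

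\end{document}
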